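\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{wide,labelindent=0pt,itemsep=.04in,label=\textnormal{(\roman*)}}

\newcommand{\Heis}{\mathbf{H}^{n}}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\ce}{\mathcal E}
\newcommand{\cm}{\mathcal M}
\newcommand{\cg}{\mathcal G}
\newcommand{\fh}{\mathfrak h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
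\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Critical noise and exact moments on Heisenberg groups]{Parabolic Anderson model on Heisenberg groups:\\ critical noise and exact moment asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the It\^o equation $\partial_tu=\frac12\Delta u+\beta u\dot W_\al$ on the Heisenberg group $\Heis$, where the noise is white in time and has spatial covariance $(-\Delta)^{-2\al}$. Random field solutions are known to exist for $\al>\frac n2$, and their Lyapunov exponents of order $p\ge2$ are known up to multiplicative constants. We prove three results. (i) At the critical value $\al=\frac n2$, a square integrable measure-valued solution exists if and only if $\beta$ does not exceed a two-particle Hardy constant. It is unique and singular, and no such solution exists for $\al<\frac n2$. (ii) For $\frac n2<\al<\frac{n+1}2$, the Lyapunov exponents exist at every real order. We identify them at positive integer orders, find their exact equivalent at large orders, and show that the typical solution decays exponentially. (iii) For function-valued noises we find the exact super-exponential growth of all moments of order $p>1$.
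\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On $\R^d$, the parabolic Anderson model with a noise that is white in time is understood very precisely. Its integer Lyapunov exponents are given by variational problems \cite{HLN}, its high moments have exact asymptotics \cite{Ch16,CP}, and a solution can be built even for the scale invariant covariance $|x|^{-2}$ \cite{MT}. Outside of flat space the picture is much coarser.

The study of the model on the Heisenberg group $\Heis$ was begun by Baudoin, Ouyang, Tindel and Wang \cite{BOTW}. Their equation, with a coupling constant $\beta>0$ and a flat initial condition, is
\begin{equation}\label{pam}
\partial_tu(t,x)=\tfrac12\Delta u(t,x)+\beta\,u(t,x)\,\dot W_\al(t,x),\qquad u(0,\cdot)=1 .
\end{equation}
Here $\Delta$ is the sub-Laplacian, and $\dot W_\al$ is obtained by applying $(-\Delta)^{-\al}$ to a space-time white noise. For $\al<\frac{n+1}2$ they prove that a square integrable random field solution exists if and only if $\al>\frac n2$, and that its second moment lies between two exponentials. For $\frac{n+1}2<\al<\frac{n+2}2$ they construct the solution and bound its second moment from above. The Stratonovich equation is treated in \cite{BCHOTW}, and \cite{Ti} gives an account of the model in geometric settings.

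The best moment estimates known to us are those of Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK}, which hold on all spaces with sub-Gaussian heat kernel bounds. On $\Heis$, with $\frac n2<\al<\frac{n+1}2$ and $\theta=(2\al-n)^{-1}$, they show that $\lambda_p=\lim_{t\to\infty}t^{-1}\log\bE[u(t,x)^p]$ exists for $p\ge1$ and that
\begin{equation}\label{known}
c\,p\,\big(\beta^2(p-1)\big)^\theta\le\lambda_p\le C\,p\,\big(\beta^2(p-1)\big)^\theta .
\end{equation}
The lower bound holds for $p>1$ and the upper bound for $p\ge2$, with unspecified constants. We improve on both the existence theorem and the moment estimates.

\begin{enumerate}[label=\textbf{(\roman*)}]
\item \emph{The critical noise} (Theorem \ref{thm:exist}). If solutions are allowed to be measures, the condition $\al>\frac n2$ is no longer necessary. At $\al=\frac n2$ a square integrable solution exists exactly when $\beta\le\beta_2$, where $\beta_2>0$ is defined by an optimal Hardy inequality. This solution is unique and singular with respect to the Haar measure, and we determine which of its integer moments are finite. For $\al<\frac n2$ there is no such solution, and the regularized solutions converge to zero.

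\item \emph{Exact Lyapunov exponents} (Theorem \ref{thm:lyap}). In the range of \eqref{known}, $\lambda_p$ is the top of the spectrum of a $p$-particle operator when $p\geq2$ is an integer. For every real $p\ge2$,
\begin{equation}\label{sharp}
\ce\le\frac{\lambda_p}{p\,(\beta^2(p-1))^\theta}\le\ce+\frac{C}{p^{2\al-n}},
\end{equation}
where $\ce$ is the Hartree constant \eqref{hartree}. The ratio in \eqref{sharp} is nonincreasing on $(1,\infty)$, so the optimal $c$ in \eqref{known} is $\ce$ and the optimal $C$ is the value of the ratio at $p=2$. We deduce the exact upper tail of $u(t,x)$ at a fixed time.

\item \emph{Orders below one} (Theorem \ref{thm:lyap}). The limit $\lambda_p$ exists and is finite for every $p\in\R$, and
\[
\lambda_p\asymp\beta^{2\theta}\,p\,(p-1)(p+1)^{\theta-1}\qquad\text{for all }p>0 .
\]
This extends the shape of the formula $\beta^4p(p^2-1)/24$, valid for white noise on the line \cite{DT,GL}. Moreover $t^{-1}\log u(t,x)$ concentrates around a strictly negative constant, for every $\beta>0$.

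\item \emph{Function-valued noises} (Theorem \ref{thm:smooth}). If $H=2\al-n-1\in(0,1)$, then for every real $p>1$
\[
\log\bE[u(t,x)^p]\sim\cm\,p\,\big(\beta^2(p-1)\,t^{1+H}\big)^{\frac1{1-H}}\qquad(t\to\infty),
\]
with the constant $\cm$ of \eqref{defM}. In particular the power of $t$ in the upper bound of \cite{BOTW} is optimal.
\end{enumerate}

Let us compare with the flat case and indicate the origin of our tools. Item (i) is modeled on the work of Mueller and Tribe \cite{MT}, who constructed singular solutions on $\R^d$, $d\ge3$, for couplings strictly below the Hardy threshold. Our argument includes the threshold itself and gives the converse. The converse rests on the instantaneous blow-up mechanism of \cite{BG,CM}. The Euclidean counterparts of the integer formula and of the leading term in \eqref{sharp} are in \cite{HLN} and \cite{Ch16,CP}. We obtain the error term from a conditional version of L\'evy-Leblond's device for attractive interactions \cite{LL}, which needs neither Fourier analysis nor compactness.

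The passage from integer to real orders by hypercontractivity is an idea of L\^e \cite{Le}. We complement it with Borell's reverse inequality, which gives at once the negative moments and the continuity of $\lambda_p/p$ at $p=0$. On $\R^d$, negative moments were obtained by another method in \cite{HL}. Strict negativity comes from the coarse-graining and change of measure technique of \cite{CV,La}. In item (iv), the lower bound tests the solution against a Gaussian exponential, as in \cite{CDOT,BCCK}. Bounds of a similar shape for growing covariances on $\R^d$ appear in \cite{CHKN}.

Some questions are not settled here.
\begin{enumerate}[label=\textbf{(\alph*)}]
\item At $\al=\frac n2$ we prove extinction for large $\beta$. We do not know whether solutions with infinite variance exist for $\beta$ slightly above $\beta_2$.
\item The constants $\beta_2$, $\ce$ and $\cm$ are characterized variationally, and we have no closed form for them.
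\item The log-correlated noise $\al=\frac{n+1}2$ is not considered.
\end{enumerate}

Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:noise} describes the noise and establishes the estimates on a regularized equation that are used afterwards. Existence and uniqueness are the subject of Section \ref{sec:exist}, and moments that of Section \ref{sec:moments}.

\begin{notation}
The symbols $\bE,\bP$ refer to the noise, and $\E_x,\mathbb P_x$ to a Brownian motion started at $x$. For a random variable $F\ge0$ and $p\neq0$ we set $\|F\|_p=\bE[F^p]^{1/p}$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $\al$, and $A\asymp B$ means that $A$ lies between $cB$ and $CB$. We write $C_c^+$ for the nonnegative continuous functions on $\Heis$ with compact support.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Heisenberg group}
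We realize $\Heis$ as $\R^n\times\R^n\times\R$ with the product
\[
(v,w,z)(v',w',z')=\big(v+v',\,w+w',\,z+z'+2(v'\cdot w-v\cdot w')\big).
\]
The identity is $e$, and the Haar measure $dx$ is the Lebesgue measure. The left invariant fields $X_i=\partial_{v_i}+2w_i\partial_z$ and $Y_i=\partial_{w_i}-2v_i\partial_z$ define the horizontal gradient $\nabla$, the sub-Laplacian $\Delta=\sum_i(X_i^2+Y_i^2)$ and the Carnot--Carath\'eodory distance $d$. We put $|x|=d(e,x)$. The dilations $\delta_r(v,w,z)=(rv,rw,r^2z)$ are automorphisms. They multiply distances by $r$ and volumes by $r^Q$, where $Q=2n+2$.

We use the following Hardy inequality \cite{CCR}: for $y\in\Heis$ and $f\in C_c^\infty(\Heis)$,
\begin{equation}\label{hardy}
\int\frac{f(x)^2}{d(x,y)^2}\,dx\le C\int|\nabla f|^2dx .
\end{equation}

\subsection{Brownian motion on $\Heis$}
Let $B$ be the diffusion with semigroup $P_t=e^{t\Delta/2}$. A left invariant kernel is written indifferently $p_t(x,y)$ or $p_t(x^{-1}y)$. The heat kernel is smooth and symmetric. It satisfies $p_{r^2t}(\delta_rx)=r^{-Q}p_t(x)$ and, see \cite{VSC},
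\begin{equation}\label{gauss}
c\,t^{-Q/2}e^{-C|x|^2/t}\le p_t(x)\le C\,t^{-Q/2}e^{-c|x|^2/t}.
\end{equation}
For $0<s<Q/2$, the kernel of $(-\Delta)^{-s}$ is therefore
\[
G_s(x)=\frac1{2^s\Gamma(s)}\int_0^\infty\tau^{s-1}p_\tau(x)\,d\tau\asymp|x|^{2s-Q}.
\]

Under $\mathbb P_e$ the processes $(B_{r^2t})_{t\ge0}$ and $(\delta_rB_t)_{t\ge0}$ have the same law, and $\sup_{s\le1}|B_s|$ has a Gaussian tail. We also need Schilder's theorem for Brownian motion and its area \cite[Chapter 13]{FV}. As $v\to\infty$, the paths $\delta_{v^{-1/2}}B$ satisfy a large deviation principle in $C([0,1];\Heis)$ with speed $v$. The good rate function is
\begin{equation}\label{rate}
I(\omega)=\frac12\int_0^1|\dot\omega_s|^2ds
\end{equation}
for horizontal paths issued from $e$, and $+\infty$ for all other paths.

\subsection{Gaussian inequalities}
Let $W$ be an isonormal Gaussian process, and set $\xi(h)=\exp(W(h)-\frac12\|h\|^2)$. Then
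\begin{equation}\label{wick}
\bE\prod_i\xi(h_i)=\exp\sum_{i<j}\langle h_i,h_j\rangle,\qquad\|\xi(h)\|_p=e^{(p-1)\|h\|^2/2}.
\end{equation}
By the Cauchy--Schwarz inequality, every $F\ge0$ satisfies
\begin{equation}\label{tilt}
\bE[F^{1/2}]^2\le\bE[\xi(-h)^{-1}]\;\bE[F\xi(-h)]=e^{\|h\|^2}\,\bE[F\xi(-h)] .
\end{equation}
For $0<\rho\le1$, let $T_\rho$ be the Ornstein--Uhlenbeck operator. It is the Markov operator that multiplies the $m$-th Wiener chaos by $\rho^m$, so that $T_\rho\xi(h)=\xi(\rho h)$. Let $F\ge0$ and $\rho^2=\frac{p-1}{q-1}$. The inequalities of Nelson (see \cite{Nu}) and Borell \cite{Bo} state that
\begin{equation}\label{hyper}
\|T_\rho F\|_q\le\|F\|_p\quad\text{if }1<p<q,\qquad\qquad\|T_\rho F\|_q\ge\|F\|_p\quad\text{if }q<p<1 .
\end{equation}

\section{The noise and its regularization}\label{sec:noise}

Throughout this section $0<\al<\frac{n+1}2$. We set
\[
G=G_{2\al},\qquad a=Q-4\al\in(0,Q),
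\]
so that $G(x)\asymp|x|^{-a}$. The cases $\al>\frac n2$, $\al=\frac n2$ and $\al<\frac n2$ correspond to $a<2$, $a=2$ and $a>2$.

\subsection{Decomposition of the noise into scales}
Let $\fh=L^2(\Heis\times(0,\infty))$. Let $W$ be a cylindrical Brownian motion on $\fh$, that is, an isonormal process on $L^2(\R_+;\fh)$, equipped with its natural filtration. With $c_\al=(4^\al\Gamma(2\al))^{-1}$, define
\[
k_x(y,\tau)=(c_\al\tau^{2\al-1})^{1/2}\,p_{\tau/2}(x,y),\qquad k_\nu=\int k_x\,\nu(dx).
\]
The semigroup property gives $\|k_\nu\|_\fh^2=\iint G\,d\nu\,d\nu$. Hence the formula
\begin{equation}\label{integral}
\int_0^t\!\!\int\nu_s(dx)\,W_\al(ds,dx):=\int_0^t\langle k_{\nu_s},dW_s\rangle
\end{equation}
realizes the noise of \cite{BOTW}, which is white in time with spatial covariance $G$. It also defines the It\^o integral of predictable measures $\nu_s$ with $\bE\int_0^t\|k_{\nu_s}\|_\fh^2ds<\infty$.

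For $\ep>0$ put $k^\ep_x=\1_{\{\tau>\ep\}}k_x$, and let $\cg_\ep$ be the $\sigma$-field generated by the restriction of $W$ to $\{\tau>\ep\}$. The regularized covariance is
\[
G^\ep(x,y)=\langle k^\ep_x,k^\ep_y\rangle=c_\al\int_\ep^\infty\tau^{2\al-1}p_\tau(x,y)\,d\tau .
\]
It is continuous, strictly positive and positive definite, and it increases to $G$ as $\ep\downarrow0$. The scaling of $p_\tau$ gives
\begin{equation}\label{Geps}
G^{r^2\ep}(\delta_rx)=r^{-a}G^\ep(x),\qquad G^\ep(x)\le G^\ep(e)=G^1(e)\,\ep^{-a/2}.
\end{equation}
By \eqref{gauss} we have $p_\tau(x)\le C\tau^{1-Q/2}|x|^{-2}$ and $p_{\tau+s}\le C(\tau+s)^{-Q/2}$. Integrating in $\tau$, we get for $a<2$
\begin{equation}\label{rough}
0\le G(x)-G^\ep(x)\le C\ep^{1-a/2}|x|^{-2},\qquad\sup_xP_sG(x)\le Cs^{-a/2}.
\end{equation}

\subsection{The regularized equation}
When $k$ is replaced by $k^\ep$, the mild solution of \eqref{pam} is given by the Feynman--Kac formula
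\begin{equation}\label{FK}
u^\ep(t,x)=\E_x\Big[\xi\big(\beta\1_{[0,t]}\,k^\ep_{B_{t-\cdot}}\big)\Big].
\end{equation}
Indeed, expanding $\xi$ in chaos and averaging over $B$ produces the iterates of the mild equation. We write $u^\ep_\beta$ when the coupling matters, and $u^\ep_t(\vp)=\int\vp(x)u^\ep(t,x)dx$. For an initial measure $\nu$ we also set
\[
Z^\ep_t(\nu)=\E_\nu\big[\xi(\beta\1_{[0,t]}k^\ep_B)\big],
\]
and we write $Z_t^\ep(x)$ when $\nu$ is the Dirac mass at $x$. Reversing time in the noise shows that $u^\ep(t,\cdot)$ and $Z^\ep_t(\cdot)$ have the same law for each fixed $t$.

For $N\ge2$, consider on $(\Heis)^N$ the potential $V^\ep_N(\mathbf x)=\sum_{i<j}G^\ep(x_i,x_j)$ and the semigroup
\[
S^\ep_tF(\mathbf x)=\E_{\mathbf x}\Big[\exp\Big(\beta^2\int_0^tV^\ep_N(\mathbf B_s)\,ds\Big)F(\mathbf B_t)\Big],
\]
where $\mathbf B$ consists of $N$ independent Brownian motions. On $L^2$ this is the self-adjoint semigroup generated by $\frac12\sum_i\Delta_i+\beta^2V^\ep_N$. The increasing limits as $\ep\downarrow0$ are denoted by $V_N$ and, for $F\geq0$, by $S_tF$.

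\begin{lemma}\label{lem:basic}
The field $u^\ep$ has the following properties.
\begin{enumerate}
\item $\bE[u^\ep(t,x)\mid\cg_{\ep'}]=u^{\ep'}(t,x)$ for $\ep<\ep'$, and $T_\rho u^\ep_\beta(t,x)=u^\ep_{\rho\beta}(t,x)$.
\item The law of $u^\ep(t,\cdot)$ is invariant under left translations. The field $u_\beta^{r^2\ep}(r^2t,\delta_r\,\cdot)$ has the law of $u^\ep_{\beta'}(t,\cdot)$, where $\beta'=\beta r^{1-a/2}$.
\item $\bE\prod_{i=1}^Nu^\ep(t,x_i)=S^\ep_t1(\mathbf x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identities in (i) hold for the exponentials in \eqref{FK}, and (iii) follows from \eqref{wick}. The exponents in \eqref{FK} form a Gaussian field indexed by paths, with covariance $\beta^2\int_0^tG^\ep(\omega_s,\omega'_s)ds$. Thus (ii) follows from left invariance, Brownian scaling and \eqref{Geps}.
\end{proof}

\subsection{Estimates for the particle system}
On $(\Heis)^N$, let $\nabla$ be the full horizontal gradient and $|\mathbf x|=(\sum_i|x_i|^2)^{1/2}$. Define
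\begin{equation}\label{Lambda}
\Lambda_N(\beta)=\sup\Big\{\beta^2\int V_Nf^2-\frac12\int|\nabla f|^2\;;\ f\in C_c^\infty\big((\Heis)^N\big),\ \int f^2=1\Big\}.
\end{equation}
Applying \eqref{hardy} in one variable of each pair gives
\begin{equation}\label{hardyN}
\int\sum_{i<j}\frac{f^2}{d(x_i,x_j)^2}\le CN\int|\nabla f|^2 .
\end{equation}
If $a<2$, then \eqref{Geps}, \eqref{rough} and \eqref{hardyN}, used with a small $\ep$, show that $\Lambda_N(\beta)<\infty$. We will often use the dilates $f_r=r^{-NQ/2}f\circ\delta_{1/r}$. They have the same $L^2$ norm as $f$, and
\begin{equation}\label{dilate}
\int V_Nf_r^2=r^{-a}\int V_Nf^2,\qquad\int|\nabla f_r|^2=r^{-2}\int|\nabla f|^2 .
\end{equation}

\begin{lemma}\label{lem:semigroup}
Let $N\ge2$ and $t>0$.
\begin{enumerate}
\item If $\Lambda_N(\beta)<\infty$, then for every $\kappa>0$
\[
\big\|e^{-\kappa|\cdot|}S_t1\big\|_{L^2}\le\big\|e^{-\kappa|\cdot|}\big\|_{L^2}\;e^{t(\Lambda_N(\beta)+\kappa^2/2)}<\infty .
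\]
\item If $a\ge2$ and $\Lambda_N(\beta)>0$, then $\int\vp^{\otimes N}S_t1=\infty$ for every nonzero $\vp\in C_c^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Davies' weighted energy method. Let $A$ be a ball, $F_t=S^\ep_t\1_A$ and $w=e^{-\kappa(|\cdot|\wedge M)}$, so that $|\nabla w|\le\kappa w$ almost everywhere. Since $\nabla F\cdot\nabla(w^2F)=|\nabla(wF)|^2-F^2|\nabla w|^2$, we have
\begin{align*}
\frac12\frac d{dt}\int(wF_t)^2&=\beta^2\int V^\ep_N(wF_t)^2-\frac12\int|\nabla(wF_t)|^2+\frac12\int F_t^2|\nabla w|^2\\
&\le\Big(\Lambda_N(\beta)+\frac{\kappa^2}2\Big)\int(wF_t)^2 .
\end{align*}
Apply Gronwall's lemma and let $M\to\infty$. Then let $A\uparrow(\Heis)^N$ and $\ep\downarrow0$, using monotone convergence.

(ii) Choose $f$ for which the functional in \eqref{Lambda} has a value $b>0$. Since $a\geq2$, \eqref{dilate} shows that its value at $f_r$ is at least $br^{-2}$ for $r\le1$. The spectral theorem and Jensen's inequality, applied to $S^\ep_{t/2}$ before letting $\ep\downarrow0$, give
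\[
\int|f_r|\,S_{t/2}|f_r|\ge e^{tb/(2r^2)}.
\]
Let $A$ be a ball containing the supports of all $f_r$, $r\le1$. As $\|f_r\|_\infty^2=r^{-NQ}\|f\|_\infty^2$, letting $r\to0$ yields $\int_AS_{t/2}\1_A=\infty$. Finally $S_{t/2}\vp^{\otimes N}\ge(P_{t/2}\vp)^{\otimes N}$, which is bounded below on $A$ by a positive constant. By symmetry,
\[
\int\vp^{\otimes N}S_t1=\int(S_{t/2}\vp^{\otimes N})(S_{t/2}1)=\infty .\qedhere
\]
\end{proof}

\subsection{A fractional moment estimate}
Fix a maximal $1$-separated set $\{z_j\}$ in $\Heis$ and a Borel partition into cells $C_j$, with $C_j$ contained in the closed unit ball around $z_j$. By comparison of volumes, a ball of radius $R$ contains at most $C(1+R)^Q$ of the points $z_j$.

\begin{lemma}\label{lem:frac}
There is $\beta_0=\beta_0(n,\al)<\infty$ with the following property. For all $\beta\ge\beta_0$, all $\ep\le1$, all integers $m\ge0$ and all probability measures $\nu$ carried by a single cell,
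\[
\bE\big[Z^\ep_m(\nu)^{1/2}\big]\le2^{-m}.
\]
\end{lemma}

\begin{proof}
Suppose that $\nu$ is carried by $C_i$, and put $Y_j=\E_\nu[\xi(\beta\1_{[0,1]}k^\ep_B)\1_{\{B_1\in C_j\}}]$. The Markov property gives
\[
Z^\ep_m(\nu)=\sum_jY_j\,\tilde Z^\ep_{m-1}(\nu_j).
\]
Here $\nu_j$ is a probability measure on $C_j$ determined by the noise before time $1$, and $\tilde Z^\ep$ is built from the independent noise after time $1$. The square root is subadditive. By induction on $m$, it is therefore enough to prove $\sum_j\bE[Y_j^{1/2}]\le\frac12$.

Jensen's inequality and \eqref{gauss} give
\[
\bE[Y_j^{1/2}]\le\mathbb P_\nu(B_1\in C_j)^{1/2}\le Ce^{-c\,d(z_i,z_j)^2}.
\]
We can thus fix $R$, independently of $\beta,\ep,\nu$, so that the terms with $d(z_i,z_j)>R$ add up to at most $\frac14$.

For the remaining $C(1+R)^Q$ terms, we bound $Y_j$ by $Z^\ep_1(\nu)$ and apply \eqref{tilt} with $h=\1_{[0,1]}k^1_{z_i}$. Since $\ep\le1$, we have $\langle k^\ep_y,k^1_{z_i}\rangle=G^1(z_i,y)$. Hence, for every $M>0$,
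\begin{align*}
\bE[Y_j^{1/2}]^2&\le e^{G^1(e)}\sup_{|x|\le1}\E_x\exp\Big(-\beta\int_0^1G^1(B_s)\,ds\Big)\\
&\le e^{G^1(e)}\Big[\mathbb P_e\Big(\sup_{s\le1}|B_s|>M\Big)+\exp\Big(-\beta\min_{|y|\le M+1}G^1(y)\Big)\Big].
\end{align*}
Taking first $M$ and then $\beta$ large, these terms also add up to at most $\frac14$.
\end{proof}

\section{Existence and uniqueness of measure-valued solutions}\label{sec:exist}

We keep the assumption $0<\al<\frac{n+1}2$. The next definition contains the nonnegative square integrable random field solutions, through $u_t(dx)=u(t,x)dx$.

\begin{definition}\label{def:sol}
A \emph{measure-valued solution} of \eqref{pam} is a predictable process $(u_t)_{t\geq0}$ of nonnegative Radon measures on $\Heis$ such that, for all $t>0$ and $\vp\in C_c^+$,
\begin{equation}\label{energy}
\bE\int_0^t\!\!\iint P_{t-s}\vp(x)\,P_{t-s}\vp(y)\,G(x,y)\,u_s(dx)\,u_s(dy)\,ds<\infty
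\end{equation}
and, almost surely,
\begin{equation}\label{mild}
u_t(\vp)=\int\vp\,dx+\beta\int_0^t\!\!\int P_{t-s}\vp(x)\,u_s(dx)\,W_\al(ds,dx).
\end{equation}
\end{definition}

Condition \eqref{energy} says that the integral in \eqref{mild} is a square integrable It\^o integral. For $\al=\frac n2$ and $N\ge2$, define $\beta_N\geq0$ by
\begin{equation}\label{betaN}
\beta_N^2=\inf\Big\{\frac{\frac12\int|\nabla f|^2}{\int V_Nf^2}\;;\ f\in C_c^\infty\big((\Heis)^N\big),\ f\neq0\Big\}.
\end{equation}
Inequality \eqref{hardyN} and the trial functions $g^{\otimes N}$ show that $\beta_N^2\asymp1/N$. In particular $0<\beta_2<\infty$.

\begin{theorem}\label{thm:exist}
Let $0<\al<\frac{n+1}2$ and $\beta>0$.
\begin{enumerate}
\item Equation \eqref{pam} has a measure-valued solution if and only if
\[
\al>\tfrac n2,\qquad\text{or}\qquad\al=\tfrac n2\ \text{ and }\ \beta\le\beta_2 .
\]
The solution is then unique up to modification, and $u^\ep_t(\vp)\to u_t(\vp)$ in $L^2(\Omega)$ for all $t>0$ and $\vp\in C_c^+$.
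\item Let $\al=\frac n2$, $\beta\le\beta_2$ and $t>0$. Then $u_t$ has mean $dx$ and is almost surely singular with respect to $dx$. For every integer $N\ge2$ and every nonzero $\vp\in C_c^+$, the moment $\bE[u_t(\vp)^N]$ is finite if and only if $\beta\le\beta_N$.
\item If $\al<\frac n2$, or if $\al=\frac n2$ and $\beta\ge\beta_0$, then $u^\ep_t(\vp)\to0$ in probability for all $t>0$ and $\vp\in C_c^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under the condition in (i) we have $\Lambda_2(\beta)<\infty$. This was noted above for $a<2$, and for $a=2$ definition \eqref{betaN} gives $\Lambda_2(\beta)\le0$. When the condition fails we have $a\ge2$ and $\Lambda_2(\beta)>0$, by \eqref{betaN} if $a=2$ and by \eqref{dilate} if $a>2$.

\smallskip\noindent\emph{Step 1: Existence.}
Assume $\Lambda_2(\beta)<\infty$, and let $\ep\downarrow0$ along $\ep=1/m$. By Lemma \ref{lem:basic}, $u^\ep_t(\vp)$ is a nonnegative $\cg_\ep$-martingale with second moment at most $\int\vp^{\otimes2}S_t1$. This quantity is finite by Lemma \ref{lem:semigroup}(i), so the martingale converges almost surely and in $L^2$. Using a countable dense family of test functions, we see that for each $t$ the measures $u^\ep(t,x)dx$ converge vaguely, almost surely.

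Define $u_t$ as the vague limit where it exists, and as $0$ elsewhere. This is a predictable process. We have $u^\ep_t(\psi)=\bE[u_t(\psi)\mid\cg_\ep]$ for $\psi\in C_c^+$, and hence for all continuous $\psi\ge0$ by monotone convergence. It follows that the limit does not depend on the sequence of values of $\ep$.

Fix $t$ and $\vp$. In the notation \eqref{integral}, the integrand of \eqref{mild} is
\begin{equation}\label{Phi}
\Phi_s(y,\tau)=\int P_{t-s}\vp(x)\,k_x(y,\tau)\,u_s(dx).
\end{equation}
For fixed $(s,y,\tau)$ this is an integrable random variable. The mild equation for $u^\ep$ reads
\begin{equation}\label{mildeps}
u^\ep_t(\vp)=\int\vp\,dx+\beta\int_0^t\langle\Phi^\ep_s,dW_s\rangle,\qquad\Phi^\ep_s(y,\tau)=\1_{\{\tau>\ep\}}\,\bE[\Phi_s(y,\tau)\mid\cg_\ep].
\end{equation}
By martingale convergence, $\Phi^\ep\to\Phi$ almost everywhere. Fatou's lemma and the It\^o isometry give
\[
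\beta^2\,\bE\int_0^t\|\Phi_s\|_\fh^2\,ds\le\sup_\ep\bE[u^\ep_t(\vp)^2]<\infty,
\]
which is \eqref{energy}. Thus $\Phi_s(y,\tau)\in L^2(\Omega)$ for almost every $(s,y,\tau)$. At such points $\bE|\Phi^\ep-\Phi|^2$ tends to $0$ and is at most $4\bE[\Phi^2]$. By dominated convergence, $\Phi^\ep\to\Phi$ in $L^2(\Omega\times[0,t];\fh)$, and \eqref{mildeps} converges to \eqref{mild}.

\smallskip\noindent\emph{Step 2: Uniqueness.}
Let $u$ be any solution, and let $J_m$ be the projection on the $m$-th chaos of $W$. From \eqref{mild},
\[
J_0u_t(\vp)=\int\vp\,dx,\qquad J_{m+1}u_t(\vp)=\beta\int_0^t\langle J_m\Phi_s,dW_s\rangle,
\]
with $\Phi$ as in \eqref{Phi}. For almost every $(s,y,\tau)$ we have $\Phi_s(y,\tau)\in L^2(\Omega)$. It is then the increasing limit, hence the $L^2$ limit, of variables $u_s(\psi)$ with $\psi\in C_c^+$. So $J_m\Phi_s$ is determined by the variables $J_mu_s(\psi)$. By induction on $m$, any two solutions have the same chaos components.

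\smallskip\noindent\emph{Step 3: Necessity.}
Let $u$ be a solution. Then $M_t=\bE[u_t\otimes u_t]$ is a Radon measure on $(\Heis)^2$. The It\^o isometry gives
\[
M_t(F)=\int F+\beta^2\int_0^tM_s\big(G\cdot P^{\otimes2}_{t-s}F\big)\,ds
\]
for $F=\vp\otimes\psi$ with $\vp,\psi\in C_c^+$. Both sides define Radon measures, so the identity holds for every Borel $F\ge0$. Iterate it and drop the nonnegative remainder. The resulting series is the expansion of the exponential in the definition of $S_t$. Consequently
\[
\infty>M_t(\vp\otimes\vp)\ge\int S_t\vp^{\otimes2}=\int\vp^{\otimes2}S_t1 .
\]
By Lemma \ref{lem:semigroup}(ii), this is impossible when $a\ge2$ and $\Lambda_2(\beta)>0$. This completes the proof of (i).

\smallskip\noindent\emph{Step 4: Moments and singularity.}
Let $a=2$ and $\beta\le\beta_2$. The inequalities of Jensen and Fatou give
\[
\bE[u_t(\vp)^N]=\lim_{\ep\downarrow0}\bE[u^\ep_t(\vp)^N]=\int\vp^{\otimes N}S_t1 .
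\]
We have $\Lambda_N(\beta)\le0$ for $\beta\le\beta_N$, and $\Lambda_N(\beta)>0$ otherwise. The claim on moments thus follows from Lemma \ref{lem:semigroup}.

Let $f$ be a jointly measurable density of the absolutely continuous part of $u_t$. Since $f\,dx\le u_t$, we have $\bE[f(x)\mid\cg_\ep]\le u^\ep(t,x)$ for almost every $x$. Hence $\bE[f(x)^{1/2}]\le\bE[Z^\ep_t(e)^{1/2}]$, and it suffices to show that the right side tends to $0$ with $\ep$.

For $\ep<t$ put $M=\log(t/\ep)$ and $h_s=M^{-1/2}\1_{[\ep,t]}(s)\,k^s_e$. By \eqref{Geps}, $\|h\|^2=G^1(e)$. Therefore \eqref{tilt} yields
\begin{equation}\label{sing}
\bE[Z^\ep_t(e)^{1/2}]^2\le e^{G^1(e)}\,\E_e\exp\Big(-\frac\beta{\sqrt M}\int_\ep^tG^s(B_s)\,ds\Big).
\end{equation}
By \eqref{Geps} again, the integral equals $\int_{-\log t}^{M-\log t}U_\sigma\,d\sigma$, where $U_\sigma=G^1(\delta_{r}B_{1/r^2})$ with $r=\exp(\sigma/2)$. The process $U$ is bounded and strictly positive, and it is stationary by Brownian scaling. By Birkhoff's theorem, the integral divided by $M$ converges almost surely to a conditional expectation of $U_0$, which is strictly positive. So the right side of \eqref{sing} tends to $0$, and (ii) follows.

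\smallskip\noindent\emph{Step 5: Extinction.}
Let $m$ be a large integer and $r=\sqrt{t/m}$. Under the assumptions of (iii) we have $r\le1$ and $\beta'=\beta r^{1-a/2}\ge\beta_0$. Let $\ep\le r^2$. By Lemma \ref{lem:basic}(ii), $u^\ep_t(\vp)$ has the law of $Z^{\ep/r^2}_m(\nu)$ at coupling $\beta'$, where $\nu(dy)=r^Q\vp(\delta_ry)dy$. The measure $\nu$ has mass $\int\vp$ and charges at most $C_\vp r^{-Q}$ cells. Applying Lemma \ref{lem:frac} in each cell, we get
\[
\limsup_{\ep\downarrow0}\bE\big[u^\ep_t(\vp)^{1/2}\big]\le C'_\vp\,(m/t)^{Q/2}\,2^{-m}.
\]
Letting $m\to\infty$ proves (iii).
\end{proof}

\begin{remark}
On $\mathbf H^1$ the critical covariance is $(-\Delta)^{-1}$. In that case the critical noise is white in time and is the Gaussian free field of the sub-Laplacian in space.
\end{remark}

\section{Moment asymptotics}\label{sec:moments}

\subsection{Distribution-valued noises: $\frac n2<\al<\frac{n+1}2$}
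Here $0<a<2$, and
\[
\theta=\frac2{2-a}=\frac1{2\al-n}>1 .
\]
By \eqref{rough}, $\sup_{\mathbf x}\E_{\mathbf x}\int_0^\eta V_N(\mathbf B_s)ds\le CN^2\eta^{1/\theta}$. Khas'minskii's lemma then shows that $S_t1$ is bounded for all $N$, $t$ and $\beta$. So the martingale $u^\ep(t,x)$ converges, almost surely and in every $L^N(\Omega)$, to a limit $u(t,x)$. Its chaos kernels are the limits of those of $u^\ep(t,x)$. Thus $u$ is the random field solution of \cite{BOTW}, and also the density of the solution in Theorem \ref{thm:exist}.

Lemma \ref{lem:basic} passes to the limit. In particular the law of $u(t,x)$ does not depend on $x$, and
\begin{equation}\label{scale}
T_\rho u_\beta(t,x)=u_{\rho\beta}(t,x),\qquad u_\beta(t,x)\overset{\mathcal D}=u_1(\beta^{2\theta}t,e).
\end{equation}

Put $D(g)=\iint G(x,y)g(x)^2g(y)^2\,dx\,dy$, and define the Hartree constant
\begin{equation}\label{hartree}
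\ce=\sup\Big\{\frac12D(g)-\frac12\int|\nabla g|^2\;;\ g\in C_c^\infty(\Heis),\ \int g^2=1\Big\}.
\end{equation}
Twice the functional in \eqref{hartree} is the functional in \eqref{Lambda} at $f=g\otimes g$, with $N=2$ and $\beta=1$. Hence $\ce\le\Lambda_2(1)/2<\infty$. Dilating $g$ shows that $\ce>0$. It also shows that, for $A,A'>0$ and over the same functions $g$,
\begin{equation}\label{hartreescale}
\sup_g\Big\{\frac A2D(g)-\frac{A'}2\int|\nabla g|^2\Big\}=A^\theta(A')^{1-\theta}\,\ce .
\end{equation}

\begin{theorem}\label{thm:lyap}
Let $\frac n2<\al<\frac{n+1}2$. The variable $u(t,x)$ is almost surely positive and has finite moments of all real orders. There is a continuous nondecreasing function $\ell:\R\to\R$, depending only on $n$ and $\al$, such that
\begin{equation}\label{limit}
\lim_{t\to\infty}\frac1t\log\bE[u(t,x)^p]=\beta^{2\theta}\,p\,\ell(p)\qquad\text{for all }p\in\R .
\end{equation}
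It has the following properties.
\begin{enumerate}
\item For every integer $N\ge2$ we have $N\ell(N)=\Lambda_N(1)$.
\item The ratio $\ell(p)/(p-1)^\theta$ is nonincreasing on $(1,\infty)$, and
\[
\ce\le\frac{\ell(p)}{(p-1)^\theta}\quad(p>1),\qquad\qquad\frac{\ell(p)}{(p-1)^\theta}\le\ce+Cp^{-1/\theta}\quad(p\ge2).
\]
\item $\ell(p)<0$ for every $p<1$, and $\ell(p)\asymp(p-1)(p+1)^{\theta-1}$ for $p\ge0$.
\item For all $\beta,\eta>0$ there is $c_{\beta,\eta}>0$ such that, for $t$ large enough,
\[
\bP\Big(\Big|\frac1t\log u(t,x)-\beta^{2\theta}\ell(0)\Big|>\eta\Big)\le e^{-c_{\beta,\eta}t}.
\]
In particular $t^{-1}\log u(t,x)\to\beta^{2\theta}\ell(0)<0$ almost surely along integer times.
\end{enumerate}
\end{theorem}

By \eqref{scale} we may take $\beta=1$. We write $\Lambda_N=\Lambda_N(1)$, and $L(p,t)=\log\|u(t,e)\|_p$ for $p\ne0$. The proof of the theorem rests on three propositions.

\begin{proposition}\label{prop:limit}
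For $p\neq0$ the quantity $L(p,t)$ is finite, and $L(p,t)/t$ has a finite limit $\ell(p)$ as $t\to\infty$. This limit is $\inf_tL(p,t)/t$ if $p\ge1$, and $\sup_tL(p,t)/t$ if $p\le1$. Moreover, for nonzero $p$ and $q$,
\begin{align}
L(q,t)&\le L\Big(p,\Big(\frac{q-1}{p-1}\Big)^\theta t\Big)&&\text{if }1<p<q,\label{up}\\
\ell(q)\le\ell(p)&\le\Big(\frac{1-p}{1-q}\Big)^\theta\ell(q)&&\text{if }q<p<1.\label{down}
\end{align}
\end{proposition}

\begin{proof}
Let $\rho^2=\frac{p-1}{q-1}$. Combining \eqref{hyper} with \eqref{scale} gives $L(q,\rho^{2\theta}t)\le L(p,t)$ for $1<p<q$, which is \eqref{up}. In the same way,
\begin{equation}\label{borell}
L(q,\rho^{2\theta}t)\ge L(p,t)\qquad\text{for }q<p<1 .
\end{equation}
Since $\bE[u(t,e)]=1$, we have $L(\frac12,t)>-\infty$ for all $t$. So \eqref{borell} with $p=\frac12$ shows that all negative moments are finite, and in particular that $u(t,e)>0$ almost surely.

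The Markov property gives
\[
Z^\ep_{t+s}(e)=Z^\ep_t(e)\int\tilde Z^\ep_s(y)\,\pi(dy).
\]
Here $\pi$ is a probability measure determined by the noise before time $t$. The field $\tilde Z^\ep_s$ is independent of that noise, and each $\tilde Z^\ep_s(y)$ has the law of $Z^\ep_s(e)$. Jensen's inequality for $\pi$ shows that $t\mapsto\log\|Z^\ep_t(e)\|_p$ is subadditive for $p\ge1$ and superadditive for $p\le1$.

These properties pass to $L(p,\cdot)$, because $\bE[u^\ep(t,e)^p]\to\bE[u(t,e)^p]$. For $p>0$ this convergence follows from convergence in every $L^N$. For $p<0$ it follows from Fatou's lemma and the conditional Jensen inequality.

Next, $L(p,t)\ge0$ for $p\ge1$, and $L(p,t)\le0$ for $p\le1$. Applying Jensen's inequality to $T_\rho$ in \eqref{scale}, we get $|L(p,t)|\le|L(p,1)|$ for $t\le1$. Fekete's lemma now gives the limit, its finiteness, and its expression as an infimum or supremum. Finally, the first inequality in \eqref{down} is the monotonicity of $p\mapsto\|\cdot\|_p$, and the second follows from \eqref{borell}.
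\end{proof}

\begin{proposition}\label{prop:integer}
For every integer $N\ge2$ we have $N\ell(N)=\Lambda_N$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic} and H\"older's inequality, $\|S^\ep_t1\|_\infty\le\bE[u(t,e)^N]$. The operator $S^\ep_t$ is symmetric and preserves positivity, so its norm on $L^2$ is at most $\|S^\ep_t1\|_\infty$. This norm equals $e^{t\Lambda^\ep_N}$, where $\Lambda^\ep_N$ is defined as in \eqref{Lambda} with $V^\ep_N$ in place of $V_N$. Since $\Lambda^\ep_N\uparrow\Lambda_N$, we obtain $N\ell(N)\ge\Lambda_N$.

Conversely, let $\mathbf e=(e,\dots,e)$. The Markov property and the Cauchy--Schwarz inequality give
\[
\bE[u(t+1,e)^N]=S_{t+1}1(\mathbf e)\le\E_{\mathbf e}\Big[e^{2\int_0^1V_N(\mathbf B_s)ds}\Big]^{1/2}\Big(\int p_1^{\otimes N}\,(S_t1)^2\Big)^{1/2}.
\]
The first factor is finite. For every $\kappa>0$, \eqref{gauss} gives $p_1^{\otimes N}\le C_{N,\kappa}e^{-2\kappa|\cdot|}$. Hence Lemma \ref{lem:semigroup}(i) yields $N\ell(N)\le\Lambda_N+\kappa^2/2$, and we let $\kappa\to0$.
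\end{proof}

\begin{proposition}\label{prop:mean}
For every integer $N\ge2$,
\[
\ce\le\frac{\Lambda_N}{N(N-1)^\theta}\le\ce+CN^{-1/\theta}.
\]
\end{proposition}

\begin{proof}
The lower bound follows by taking $f=g^{\otimes N}$ in \eqref{Lambda} and using \eqref{hartreescale}. For the upper bound, fix a normalized $f\in C_c^\infty((\Heis)^N)$. Let $(X_1,\dots,X_N)$ be a random vector with density $f^2$, and write $\mathsf E$ for the corresponding expectation.

\smallskip\noindent\emph{Step 1: Conditional wave functions.}
Freeze all variables of $f$ but the $i$-th at the values $X_j$, $j\ne i$, and normalize in $L^2(\Heis)$. This defines a random function $g_i\in C_c^\infty(\Heis)$. The measure $\pi_i=g_i^2dx$ is the conditional law of $X_i$ given the other coordinates, and Fubini's theorem gives
\begin{equation}\label{kinetic}
\int|\nabla f|^2=\sum_{i=1}^N\mathsf E\int|\nabla g_i|^2 .
\end{equation}

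\smallskip\noindent\emph{Step 2: The bounded part of the interaction.}
For finite measures write $[\pi,\nu]=\iint G^\ep\,d\pi\,d\nu$. This is a positive semidefinite form. Let $\nu_i$ be the sum of the Dirac masses at $X_j$, $j\ne i$, and let $\Sigma=\sum_{i\ne j}G^\ep(X_i,X_j)=2V^\ep_N(X)$. Conditioning and counting terms give, respectively,
\[
\mathsf E\,\Sigma=\sum_i\mathsf E[\pi_i,\nu_i],\qquad\sum_i[\nu_i,\nu_i]=(N-2)\Sigma+N(N-1)G^\ep(e).
\]
By positivity of the form, $[\pi_i,\nu_i]\le\frac{N-1}2[\pi_i,\pi_i]+\frac1{2(N-1)}[\nu_i,\nu_i]$. Also $[\pi_i,\pi_i]\le D(g_i)$. Therefore
\[
\mathsf E\,\Sigma\le\frac{N-1}2\sum_i\mathsf E\,D(g_i)+\frac12\mathsf E\,\Sigma+\frac N2G^\ep(e).
\]
Rearranging and using \eqref{Geps}, we obtain
\begin{equation}\label{smoothpart}
\int V^\ep_Nf^2\le\frac{N-1}2\sum_i\mathsf E\,D(g_i)+CN\ep^{-a/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: The singular part.}
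By \eqref{rough} and \eqref{hardyN}, there is $C_1=C_1(n,\al)$ such that
\[
\int(V_N-V^\ep_N)f^2\le C_1N\ep^{1/\theta}\int|\nabla f|^2 .
\]
Let $\eta=\frac12N^{-1/\theta}$, and choose $\ep$ so that $C_1N\ep^{1/\theta}=\eta/2$. Since $a/2=(\theta-1)/\theta$, we have $\ep^{-a/2}=(2C_1N/\eta)^{\theta-1}=CN^{\theta-1/\theta}$. Now \eqref{kinetic}, \eqref{smoothpart} and \eqref{hartreescale} yield
\begin{align*}
\int V_Nf^2-\frac12\int|\nabla f|^2&\le\sum_i\mathsf E\Big[\frac{N-1}2D(g_i)-\frac{1-\eta}2\int|\nabla g_i|^2\Big]+CN^{1+\theta-1/\theta}\\
&\le N(N-1)^\theta(1-\eta)^{1-\theta}\ce+CN^{1+\theta-1/\theta}.
\end{align*}
As $(1-\eta)^{1-\theta}\le1+C\eta$, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lyap}]
Proposition \ref{prop:limit} gives positivity, finiteness of the moments and \eqref{limit}. The function $\ell$ is nondecreasing on $\R\setminus\{0\}$, and by \eqref{down} its two one-sided limits at $0$ coincide. We call their common value $\ell(0)$. The function $\lambda(p)=p\ell(p)$ is a finite limit of convex functions, so it is convex and continuous. Hence $\ell$ is continuous on $\R$.

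Item (i) is Proposition \ref{prop:integer}. The monotonicity in (ii) follows from \eqref{up}. The two bounds then follow from Proposition \ref{prop:mean}, used at an integer $N\ge p$ and at $N=\lfloor p\rfloor$, respectively.

For (iii), apply Lemma \ref{lem:frac} with $\beta=\beta_0$ and $\nu$ the Dirac mass at $e$, and let $\ep\downarrow0$. This gives $\|u_{\beta_0}(m,e)\|_{1/2}\le4^{-m}$, so that $\ell(\frac12)<0$. By \eqref{down}, $\ell(p)<0$ for all $p<1$. It remains to find the order of $\ell$.
\begin{itemize}
\item On $[0,\frac12]$ we have $\ell(0)\le\ell(p)\le\ell(\frac12)<0$.
\item On $[\frac12,2]\setminus\{1\}$, convexity and $\lambda(1)=0$ show that the slope $\lambda(p)/(p-1)$ lies between $-2\lambda(\frac12)>0$ and $\lambda(2)$.
\item On $[2,\infty)$ the claim is contained in (ii).
\end{itemize}

For (iv), use the continuity of $\ell$ to choose $p\in(0,1)$ with $|\ell(\pm p)-\ell(0)|<\eta/2$. Markov's inequality for $u^p$ and for $u^{-p}$ gives, for $t$ large,
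\begin{align*}
\bP\big(\log u(t,x)>t(\ell(0)+\eta)\big)&\le e^{pL(p,t)-pt(\ell(0)+\eta)}\le e^{-p\eta t/4},\\
\bP\big(\log u(t,x)<t(\ell(0)-\eta)\big)&\le e^{-pL(-p,t)+pt(\ell(0)-\eta)}\le e^{-p\eta t/4}.
\end{align*}
The almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

The constant $\ce$ also governs the solution at a fixed time.

\begin{corollary}\label{cor:tail}
Let $\frac n2<\al<\frac{n+1}2$, fix $t>0$, and put $A=\beta^{2\theta}t\,\ce$. Then
\[
\lim_{p\to\infty}\frac{\log\bE[u(t,x)^p]}{p^{1+\theta}}=A,\qquad
\lim_{z\to\infty}\frac{\log\bP(\log u(t,x)>z)}{z^{1+1/\theta}}=-\frac\theta{1+\theta}\big((1+\theta)A\big)^{-1/\theta}.
\]
\end{corollary}

\begin{proof}
Take $\beta=1$. For $q>1$ we have $L(q,t)\ge t\ell(q)\ge t\ce(q-1)^\theta$. For fixed $p>1$, inequality \eqref{up} gives
\[
\limsup_{q\to\infty}q^{-\theta}L(q,t)\le t\,\ell(p)/(p-1)^\theta .
\]
The right side tends to $t\ce$ as $p\to\infty$, which proves the first limit.

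Let $Y=\max(\log u(t,x),0)$. Since $\bE[u(t,x)]=1$, we have $\bP(Y=0)>0$. Together with the first limit, this gives for every $s\in\R$
\[
\lim_{z\to\infty}z^{-1-1/\theta}\log\bE\exp\big(sz^{1/\theta}Y\big)=A\max(s,0)^{1+\theta}.
\]
The right side is finite and differentiable in $s$. The G\"artner--Ellis theorem \cite{DZ}, applied to $Y/z$, yields the second limit.
\end{proof}

\begin{remark}
By \cite{BCCK}, the exponents of order $p\ge1$ are the same for all bounded, nonnegative and nonzero initial conditions. Items (i) and (ii) of Theorem \ref{thm:lyap} therefore extend to such data. Also, the proofs of Theorems \ref{thm:exist} and \ref{thm:lyap} use the group only through left invariance, dilations, \eqref{hardy} and \eqref{gauss}. They apply to every Carnot group of homogeneous dimension $Q\ge3$, with $n$ replaced by $\frac Q2-1$.
\end{remark}

\subsection{Smooth noise regime: $\frac{n+1}2<\al<\frac{n+2}2$}
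Let $H=2\al-n-1\in(0,1)$. In this subsection $W$ is a white noise on $\R_+\times\Heis$, and we redefine
\[
k_x=G_\al(x,\cdot)-G_\al(e,\cdot),\qquad K(x,y)=\langle k_x,k_y\rangle_{L^2(\Heis)} .
\]
It is proved in \cite[Section 3.2]{BOTW} that $\|k_x-k_y\|_{L^2}\le Cd(x,y)^H$, and the noise considered there is white in time with spatial covariance $K$. Thus $K$ is continuous and $|K(x,y)|\le C|x|^H|y|^H$. The homogeneity of $G_\al$ gives $K(\delta_rx,\delta_ry)=r^{2H}K(x,y)$. Moreover $K(x,x)>0$ for $x\ne e$, because $k_x$ is unbounded near $x$.

The solution is given by \eqref{FK} with this kernel $k$ and no regularization. Indeed, that expression has the required chaos expansion, and it belongs to every $L^p(\Omega)$ by \eqref{minkowski} below. For fixed $(t,x)$ it has the law of
\[
Z=\E_x\big[\xi(\beta\1_{[0,t]}k_B)\big].
\]
With $I$ as in \eqref{rate}, define
\begin{equation}\label{defM}
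\cm=\sup_\omega\Big\{\frac12\int_0^1K(\omega_s,\omega_s)\,ds-I(\omega)\Big\}.
\end{equation}
Since $|\omega_s|^2\le2I(\omega)$ and $H<1$, we have $\cm<\infty$. A slow horizontal straight line shows that $\cm>0$.

\begin{theorem}\label{thm:smooth}
Let $\frac{n+1}2<\al<\frac{n+2}2$, $\beta>0$ and $x\in\Heis$. Then
\[
\frac{\log\bE[u(t,x)^p]}{p\,\big(\beta^2(p-1)\,t^{1+H}\big)^{1/(1-H)}}\longrightarrow\cm,
\]
both as $t\to\infty$ for each fixed real $p>1$, and as $p\to\infty$ for each fixed $t>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: Scaling.}
Put
\[
b=\beta^2(p-1),\qquad R=(bt^2)^{\frac1{2-2H}},\qquad v=\frac{R^2}t=b\,t\,R^{2H}=(bt^{1+H})^{\frac1{1-H}}.
\]
In both limits $R$ and $v$ tend to infinity, and we must show that $v^{-1}\log\|Z\|_p\to\cm$.

Under $\mathbb P_x$, the path $Y_s=\delta_{1/R}B_{ts}$, $s\in[0,1]$, has the law of $(\delta_{1/R}x)(\delta_{v^{-1/2}}B'_s)$, where $B'$ starts at $e$. Left translation by $\delta_{1/R}x$ converges to the identity, uniformly on bounded sets. Since $\sup_{s\le1}|B'_s|$ has a Gaussian tail, $Y$ is exponentially equivalent to $\delta_{v^{-1/2}}B'$. Hence $Y$ satisfies the large deviation principle with speed $v$ and rate $I$.

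Let $F$ be a continuous functional with $|F(\omega)|\le C_F(1+\sup_s|\omega_s|^{2H})$. The Gaussian tail and the inequality $2H<2$ give the moment condition of Varadhan's lemma \cite[Theorem 4.3.1]{DZ}. Therefore
\begin{equation}\label{varadhan}
\frac1v\log\E_x\big[e^{vF(Y)}\big]\longrightarrow\sup_\omega\{F(\omega)-I(\omega)\}.
\end{equation}

\smallskip\noindent\emph{Step 2: Upper bound.}
Minkowski's inequality and \eqref{wick} give
\begin{equation}\label{minkowski}
\|Z\|_p\le\E_x\exp\Big(\frac b2\int_0^tK(B_s,B_s)\,ds\Big)=\E_x\exp\Big(\frac v2\int_0^1K(Y_s,Y_s)\,ds\Big)<\infty .
\end{equation}
By \eqref{varadhan}, $\limsup v^{-1}\log\|Z\|_p\le\cm$.

\smallskip\noindent\emph{Step 3: Lower bound.}
Fix a path $\psi$ with $I(\psi)<\infty$, and let $h_s=\beta(p-1)\1_{[0,t]}(s)\,k_{\delta_R\psi_{s/t}}$. Let $p'$ be the exponent conjugate to $p$. By \eqref{wick},
\[
\bE[Z\xi(h)]=\E_x\exp\Big(v\int_0^1K(Y_s,\psi_s)\,ds\Big),\qquad\|\xi(h)\|_{p'}=\exp\Big(\frac v2\int_0^1K(\psi_s,\psi_s)\,ds\Big).
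\]
H\"older's inequality gives $\|Z\|_p\ge\bE[Z\xi(h)]/\|\xi(h)\|_{p'}$. Apply \eqref{varadhan} to the numerator, and bound the supremum from below by its value at $\omega=\psi$. We obtain
\[
\liminf\frac1v\log\|Z\|_p\ge\frac12\int_0^1K(\psi_s,\psi_s)\,ds-I(\psi).
\]
Taking the supremum over $\psi$ completes the proof.
\end{proof}

\end{document}
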